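# Optimal temporal modes and sharp range limits for QKD under chromatic dispersion and time measurement uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract**

We optimize single-photon BB84 Quantum Key Distribution (QKD) over arbitrary temporal modes in the presence of chromatic dispersion, timing jitter and dark counts. For photons confined to their time slots, we find the optimal key rate exactly and show that a quadratic phase with a real envelope suffices. We then derive two sharp limits on the secure range, one for a given rms width and one for a given slot length, and construct the modes that reach them. At equal width, the optimal mode has a 10.6% longer limiting range than the best chirped Gaussian. For the 10 GHz link studied by Czerwinski and Haddadi, chirped flat-top photons extend the range from about 38 km to more than 70 km at 25 ps jitter, and from about 44 km to more than 84 km at 4 ps jitter. No slot-confined mode reaches 75 km and 85 km, respectively. Finally, we bound the key rate per unit time for every clock rate and timing pattern.

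## 1. Introduction

Quantum Key Distribution (QKD) lets two distant parties establish a key whose secrecy follows from quantum mechanics [1,2]. A direct way to generate the key faster is to raise the clock rate, and fiber systems now operate at 5 GHz [3].

At such rates, however, chromatic dispersion spreads each photon into the detection windows of its neighbors, and timing jitter adds to this crosstalk. The usual remedies are optical compensation [4,5] or a slower clock [6].

Several studies have instead optimized the photons themselves. The parameters of Gaussian photon pairs were tuned in Refs. [7,8], and crosstalk between Gaussian pulses was modeled in Ref. [4]. Closest to this work, Czerwinski and Haddadi [9] found numerically that a chirp parameter between −0.3 and −0.2 maximizes the range of BB84 with 10 ps Gaussian photons. More recently, distance bounds were derived from error thresholds [10] and for filtered Gaussian photons in Raman noise, with dispersion neglected [11].

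Non-Gaussian modes have appeared in related problems. Prolate spheroidal functions [12] describe time-frequency filtering [13], and flat-top focused beams, the spatial analogue of one of our modes, were evaluated for free-space QKD [14]. In classical communication, a dispersion limit was given for band-limited on-off keying [15], and time-limited pulses with minimal broadening were designed numerically [16]. To our knowledge, the best key rate and range over all temporal modes of a dispersive QKD link have not been determined.

In this paper, we solve this optimization problem and improve on Ref. [9] by a factor of 1.8 to 2 in range. We borrow the time-lens picture of dispersion [17], Nyquist's folding of a spectrum [18], the concentration problem of Slepian and Pollak [12], and the support estimate of Donoho and Stark [19]. All numerical values follow from the displayed formulas and one tabulated eigenvalue, without simulation.

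Sec. 2.1 describes the propagation of an arbitrary mode, and Sec. 2.2 defines the protocol. The optimal modes and the limits are derived in Sec. 3, and their scope is discussed in Sec. 4.

## 2. Theoretical framework

### 2.1. Broadening of arbitrary temporal modes

Consider a photon with a normalized temporal wave function $\psi(y)$. A fiber of length $L$ with dispersion parameter $\beta<0$ acts through the propagator [9]

$$\mathcal D(t,y,L)=\frac{1}{\sqrt{4\pi i\beta L}}\exp\left(\frac{i(t-y)^2}{4\beta L}\right).\tag{1}$$

We put $b=|\beta|L$ and write, without loss of generality,

$$\psi(y)=f(y)\,e^{iy^2/(4b)},\tag{2}$$

where the envelope $f$ may be complex. The terms quadratic in $y$ then cancel, and the arrival-time density is $|u(t)|^2$, with

$$u(t)=\frac1{\sqrt{4\pi b}}\int f(y)\,e^{ity/(2b)}\,dy.\tag{3}$$

This unitary Fourier transform is the time-lens relation [17].

For the chirped Gaussian $\psi\propto\exp[-(1+iC)y^2/(4\sigma^2)]$, Eq. (3) gives a Gaussian density with the familiar variance [20]

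$$\sigma_L^2=\frac{b^2}{\sigma^2}\left[1+\left(C+\frac{\sigma^2}{b}\right)^2\right].\tag{4}$$

It is smallest at $C=-\sigma^2/b$, where $\sigma_L=b/\sigma$.

The optimization needs a constraint, because arbitrarily long inputs allow complete pre-compensation. For photons sent with period $T$, we consider two classes.

- **Width-limited modes:** $|\psi|^2$ has variance at most $\sigma^2$. This class contains all the modes of Ref. [9].
- **Slot-limited modes:** $\psi$ vanishes outside $I=[-T/2,T/2]$. A modulator at the fiber input can then set the polarization of each photon without affecting any other.

A longer wave packet gains nothing over the second class if the modulator sets the polarization and an independent random phase in each slot. Cross terms between slots then average out, and the mean counts are those of a mixture of slot-limited modes. Our upper bounds for the two classes come from inequalities linear in the state, so they also hold for mixtures.

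### 2.2. QKD protocol involving crosstalk from all time slots

Alice sends one photon per slot in a random BB84 polarization. Bob has Gaussian jitter of standard deviation $\sigma_j$, dark count rate $d$, and a detection window of length $v\le T$. A photon arriving at time $t$ is registered in the central window with probability

$$w(t)=\int_{-v/2}^{v/2}\frac{e^{-(t'-t)^2/(2\sigma_j^2)}}{\sqrt{2\pi}\,\sigma_j}\,dt'.\tag{5}$$

Its Fourier transform is $\hat w(\omega)=v\,\mathrm{sinc}(v\omega/2)\,e^{-\sigma_j^2\omega^2/2}$, where $\mathrm{sinc}\,z=\sin z/z$. The photon sent $k$ slots earlier contributes

$$p_k=\int w(\tau)\,|u(\tau+kT)|^2\,d\tau,\qquad p_{\rm tot}=\sum_{k\in\mathbb Z}p_k.\tag{6}$$

With transmittance $\eta=10^{-\alpha L/10}$, the mean numbers of signal counts and of all counts in a window are

$$s=\eta p_0,\qquad n=\eta p_{\rm tot}+dv.\tag{7}$$

Every count other than the signal gives a random bit. In terms of the signal fraction $F=s/n$, the quantum bit error rate (QBER) and the key rate per slot are [2]

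$$Q=\frac{1-F}{2},\qquad \mathcal K=\max\left\{0,\ \frac n2\,[1-2H(Q)]\right\},\tag{8}$$

where $H$ is the binary entropy. The key rate is positive exactly when $Q<Q_*\approx0.110028$, that is, when

$$F>F_*=1-2Q_*\approx0.779944.\tag{9}$$

We denote by $L_{\max}$ the supremum of the distances at which this holds.

Eqs. (7) and (8) define our model. As in Ref. [4], it is first order in the count probabilities. Unlike Ref. [9], it includes all neighbors, since an optimized mode could otherwise hide its crosstalk in distant windows. Two comparisons will show that our gains do not depend on these choices.

First, Eqs. (10)–(14) of Ref. [9] give the QBER $\nu/[2(s+\nu)]$, where $\nu=\eta p_w(1-s)+(1-p_{\rm det})dv$ and $p_w\le p_1+p_{-1}$. Since $\nu\le n-s$, a positive key in our model implies a positive key in theirs.

Second, suppose Bob keeps only the windows in which the number of counts $N$ equals one. Slot-limited photons occupy orthonormal modes. If $M_{jk}$ are the matrix elements of $\eta w$ between the received modes, including polarization, the photons contribute

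$$\sum_{j\ne k}\left(M_{jj}M_{kk}+|M_{jk}|^2\right)$$

to $\langle N(N-1)\rangle$. The mean squared overlap of two BB84 polarizations is $1/2$, so by the Cauchy–Schwarz inequality the average of $|M_{jk}|^2$ is at most $M_{jj}M_{kk}/2$. Adding Poissonian dark counts gives $\langle N(N-1)\rangle\le3n^2/2$. This also bounds the mean number of discarded counts. The exact single-count QBER $Q_1$ therefore satisfies

$$Q-\tfrac32n\le Q_1\le\frac{Q}{1-\tfrac32n}\qquad(n<2/3).\tag{10}$$

## 3. Key generation rate – optimal modes and limits

The derivations below hold for arbitrary parameters. In the examples we use those of Ref. [9], listed in Table 1.

**Table 1.** Link parameters.

| $d$ | $\sigma$ | $\beta$ | $\alpha$ | $T$ |
|---|---|---|---|---|
| 1000 Hz | 10 ps | −11.5 ps²/km | 0.2 dB/km | 100 ps |

It is convenient to define

$$P=\frac{4\pi b}{T},\qquad L_0=\frac{T^2}{4\pi|\beta|},\tag{11}$$

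so that $T/P=L_0/L$. For Table 1, $L_0\approx69.198$ km.

### 3.1. Optimal key rate of slot-limited modes

We first express $p_0$ and $p_{\rm tot}$ as quadratic forms on $L^2(I)$. By Eqs. (3) and (6), $p_0=\langle f,Af\rangle$, where

$$(Af)(y)=\frac1{4\pi b}\int_I\hat w\left(\frac{y-y'}{2b}\right)f(y')\,dy'.\tag{12}$$

To sum over all slots, we fold the envelope into the $P$-periodic function

$$G_\tau(y)=\sum_m f(y+mP)\,e^{i\tau(y+mP)/(2b)}.$$

Since $T/(2b)=2\pi/P$, we have

$$u(\tau+kT)=\frac1{\sqrt{4\pi b}}\int_0^PG_\tau(y)\,e^{2\pi iky/P}\,dy.\tag{13}$$

Parseval's identity gives

$$\sum_k|u(\tau+kT)|^2=\frac1T\int_0^P|G_\tau|^2dy=\frac1T\sum_me^{2\pi im\tau/T}\int f^*(y)f(y+mP)\,dy.\tag{14}$$

Integrating against $w(\tau)$, we obtain $p_{\rm tot}=\langle f,Bf\rangle$, where for $y\in I$

$$(Bf)(y)=\frac1T\sum_{|m|P<T}\hat w\left(\frac{2\pi m}T\right)f(y+mP).\tag{15}$$

Next, we linearize the key rate. For $Q\le1/2$, Gibbs' inequality gives

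$$-H(Q)=\sup_{0<q\le1/2}\,[Q\log_2q+(1-Q)\log_2(1-q)].$$

Using $2nQ=n-s$ and $2n(1-Q)=n+s$, we find

$$n[1-2H(Q)]=\sup_{0<q\le1/2}(\gamma_qs-\delta_qn),\tag{16}$$

with $\gamma_q=\log_2[(1-q)/q]$ and $\delta_q=-\log_2[2q(1-q)]$. The suprema over $q$ and $f$ can be exchanged. Hence the best key rate over all slot-limited modes is

$$\boxed{\mathcal K_{\rm opt}=\frac12\max\left\{0,\ \sup_{0<q\le1/2}\left[\eta\,\Lambda(\gamma_qA-\delta_qB)-\delta_q\,dv\right]\right\}}\tag{17}$$

where $\Lambda$ denotes the top of the spectrum.

Both $A$ and $B$ are real and symmetric, so their quadratic forms split into separate contributions from $\mathrm{Re}f$ and $\mathrm{Im}f$. Real envelopes therefore suffice in Eq. (17). No phase profile improves on the quadratic phase (2) with a real, possibly sign-changing, envelope.

For $L\ge L_0$, only $m=0$ remains in Eq. (15), and every mode has $p_{\rm tot}=v/T$. The optimal envelope is then the leading eigenfunction of the compact operator $A$, and Eq. (8) applies with

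$$n=\frac{\eta v}{T}+dv,\qquad F_{\rm opt}=\frac{(T/v)\,\Lambda(A)}{1+dT/\eta}.\tag{18}$$

Without jitter, rescaling $I$ to $[-1,1]$ turns the kernel of $A$ into $\sin[c(z-z')]/[\pi(z-z')]$, with $c=vT/(8b)$. Its leading eigenfunction is the lowest prolate spheroidal function [12].

### 3.2. Maximum range at fixed width

We begin with the Gaussian benchmark. The density $\tilde p$ of recorded times is Gaussian with variance $\Sigma^2=\sigma_L^2+\sigma_j^2$, so

$$\tilde p(t+T)+\tilde p(t-T)\ge2e^{-T^2/(2\Sigma^2)}\,\tilde p(t).$$

A positive key thus requires $2e^{-T^2/(2\Sigma^2)}<(1-F_*)/F_*$, which implies $\Sigma^2<0.2553\,T^2$. By Eq. (4), for every chirp and window,

$$L_{\max}^{\rm Gauss}\le\frac{\sigma}{|\beta|}\sqrt{0.2553\,T^2-\sigma_j^2}<0.5053\,\frac{\sigma T}{|\beta|}.\tag{19}$$

This gives 38.2 km for $\sigma_j=25$ ps and 43.8 km for $\sigma_j=4$ ps. The corresponding chirps $-\sigma^2/b$ are −0.23 and −0.20, consistent with the optima reported in Ref. [9].

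Now take any width-limited mode, and define

$$\kappa=\frac{\sigma}{2b},\qquad\theta=\kappa T,\qquad r=\frac{1-\sin\theta}{\cos\theta}.\tag{20}$$

We assume $\theta<\pi/2$, that is, $L>\sigma T/(\pi|\beta|)$. Translating $f$ does not change $|u|$, so we may take $|f|^2$ to have zero mean. Plancherel's theorem then gives

$$J:=\int\left(|u'|^2-\kappa^2|u|^2\right)dt\le0.\tag{21}$$

Fix $\tau$, and put $c_k=u(\tau+kT)$ and $Z=\sum_k|c_k|^2$. The sum is finite because $u$ and $u'$ are square integrable.

Between two consecutive sampling points, write $u=u_0+h$, where $u_0''=-\kappa^2u_0$ and $h$ vanishes at both ends. The cross terms in $J$ vanish on integration by parts. The contribution of $h$ is nonnegative by Wirtinger's inequality, $\int|h'|^2\ge(\pi/T)^2\int|h|^2$. The contribution of $u_0$ is the boundary term

$$\mathrm{Re}\,[u_0^*u_0']=\frac{\kappa}{\sin\theta}\left[\cos\theta\left(|c_k|^2+|c_{k+1}|^2\right)-2\,\mathrm{Re}\,c_k^*c_{k+1}\right].$$

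Summing over the intervals, we obtain

$$J\ge\frac{\kappa}{\sin\theta}\left[2Z\cos\theta-2\sum_k|c_k||c_{k+1}|\right].\tag{22}$$

For $k\ge0$ we use $2|c_k||c_{k+1}|\le r|c_k|^2+r^{-1}|c_{k+1}|^2$, and for $k<0$ we exchange $r$ and $r^{-1}$. Since $r^{-1}+r=2/\cos\theta$ and $r^{-1}-r=2\tan\theta$,

$$2\sum_k|c_k||c_{k+1}|\le\frac{2Z}{\cos\theta}-2|c_0|^2\tan\theta.$$

Consequently,

$$0\ge J\ge\frac{2\kappa}{\cos\theta}\left(|c_0|^2-Z\sin\theta\right).\tag{23}$$

This holds for every $\tau$, and integration against $w$ gives $p_0\le p_{\rm tot}\sin\theta$. For all width-limited modes, windows, jitters and dark count rates, we conclude that

$$\boxed{F\le\sin\frac{\sigma T}{2|\beta|L},\qquad L_{\max}\le\frac{\sigma T}{2|\beta|\arcsin F_*}\approx0.5589\,\frac{\sigma T}{|\beta|}}\tag{24}$$

The first inequality is for $\theta<\pi/2$. The remaining distances lie below the stated range, so the second needs no such restriction.

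To show that these bounds are sharp, take $u$ proportional to the even function $U$ defined by

$$U(kT+\tau)=r^k(\cos\kappa\tau-r\sin\kappa\tau),\qquad k\ge0,\quad0\le\tau\le T.\tag{25}$$

It is continuous because $\cos\theta-r\sin\theta=r$. At $\tau=0$ we have $h=0$ and $c_k\propto r^{|k|}$, so the lower bounds on $J$ become equalities. Moreover, $|c_0|^2/Z=(1-r^2)/(1+r^2)=\sin\theta$. Hence $J=0$, and the input width is exactly $\sigma$.

The distribution $U''+\kappa^2U$ is a sum of delta functions at the points $kT$. Its Fourier transform gives the envelope that Alice should prepare,

$$f(y)\propto\frac{\cos(\theta y/\sigma)-\cos\theta}{(\sigma^2-y^2)\,[1-\cos\theta\cos(\theta y/\sigma)]}.\tag{26}$$

From $U(T-\tau)=r\cos\kappa\tau+\sin\kappa\tau$, we find for $0\le\tau\le T$

$$\sum_kU(\tau+kT)^2=\frac{U(\tau)^2+U(T-\tau)^2}{1-r^2}=\frac1{\sin\theta}.$$

Therefore

$$\frac{p_0}{p_{\rm tot}}=\frac{\sin\theta}{v}\int w\,U^2\,dt,\tag{27}$$

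which tends to $\sin\theta$ as $v,\sigma_j\to0$. The range in Eq. (24) is thus reached in the limit of ideal timing and no dark counts. It exceeds the Gaussian limit (19) by 10.6% for every $\sigma$, and equals 48.6 km for Table 1.

An advantage remains with realistic timing. If $2r\theta+\theta^2\ge1$, then $U(t)^2\ge1-2r\kappa|t|-\kappa^2t^2$ for all $t$. For $|t|\le T$ this follows by squaring Eq. (25), and for $|t|>T$ the right side is negative. The probability density $w/v$ has second moment $\Delta^2=\sigma_j^2+v^2/12$, so

$$p_0/p_{\rm tot}\ge\sin\theta\,(1-2r\kappa\Delta-\kappa^2\Delta^2).\tag{28}$$

For $\sigma_j=4$ ps, $v=5$ ps and $L=46.5$ km, we have $\theta\approx0.9350$, $r\approx0.3290$ and $\kappa\Delta\approx0.0398$. Including dark counts, $F>0.782>F_*$. No Gaussian of the same width gives a key beyond 43.8 km.

### 3.3. Maximum range at fixed slot length

A much larger gain is available when the photon may fill its slot. For a slot-limited mode, $G_\tau$ is supported on a subset of $[0,P]$ of measure at most $T$. Applying the Cauchy–Schwarz inequality to Eq. (13) and then using Eq. (14), we get

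$$|u(\tau)|^2\le\frac{T}{4\pi b}\int_0^P|G_\tau|^2dy=\frac{L_0}{L}\sum_k|u(\tau+kT)|^2.$$

After integration against $w$, this becomes

$$\boxed{F\le\frac{L_0}{L},\qquad L_{\max}\le\frac{T^2}{4\pi|\beta|F_*}}\tag{29}$$

For Table 1, the limit is approximately 88.72 km.

To approach it, consider the chirped flat-top mode

$$\psi(y)=S^{-1/2}e^{iy^2/(4b)}\quad\text{for }|y|\le S/2,\tag{30}$$

which vanishes elsewhere, with $S\le\min\{T,P\}$. Its translates by multiples of $P$ do not overlap, so $p_{\rm tot}=v/T$. We put $x=S/P$ and

$$g_x(z)=\mathrm{sinc}\left(\frac{\pi xvz}{T}\right)\exp\left(-\frac{2\pi^2x^2\sigma_j^2z^2}{T^2}\right).\tag{31}$$

Eq. (12) then gives $F=F_-(x)/(1+dT/\eta)$, where

$$F_-(x)=x\int_{-1}^1(1-|z|)\,g_x(z)\,dz.\tag{32}$$

For $L\ge L_0$ we choose $S=T$, so that $x=L_0/L$. As $v,\sigma_j,d\to0$, the signal fraction tends to $L_0/L$. Hence Eq. (29) is sharp.

For a given detector, the upper bound can be tightened. The eigenvalue in Eq. (18) is at most the Hilbert–Schmidt norm of $A$. For $x=L_0/L\le1$, this yields

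$$F_{\rm opt}\le F_+(x)=x\left[\int_{-1}^1(1-|z|)\,g_x(z)^2\,dz\right]^{1/2}.\tag{33}$$

Since $F_+(x)^2=\int_0^x\int_0^xg_1(z-z')^2\,dz\,dz'$, the bound decreases with $L$. Once it falls below $F_*$, it excludes all longer links.

These integrals can be bounded by finite sums. Both $g_x$ and $g_x^2$ are characteristic functions of symmetric random variables, and so are averages of cosines. Their Taylor polynomials are therefore alternately upper and lower bounds. Writing either function as $\sum_m(-1)^ma_mz^{2m}$, with $a_0=1$, its weighted integral lies between successive partial sums of

$$\sum_m\frac{(-1)^ma_m}{(m+1)(2m+1)}=1-\frac{a_1}{6}+\frac{a_2}{15}-\frac{a_3}{28}+\cdots.\tag{34}$$

Table 2 lists the coefficients, obtained by multiplying the series of the factors in Eq. (31).

**Table 2.** Bounds on the signal fraction. Rows for $F_-$ use the coefficients of $g_x$, and rows for $F_+$ those of $g_x^2$.

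| $\sigma_j$ (ps) | $v$ (ps) | $L$ (km) | $x$ | $a_1,a_2,\dots$ | Bound |
|---|---|---|---|---|---|
| 25 | 50 | 70 | 0.98854 | 1.60745, 1.25965, 0.64527, 0.24403, 0.07288 | $F_->0.7881$ |
| 25 | 50 | 75 | 0.92264 | 2.80053, 3.87248, 3.53002, 2.38927, 1.28209, 0.56864 | $F_+<0.7749$ |
| 4 | 50 | 70 | 0.98854 | 0.43273, 0.06133, 0.00447 | $F_->0.9211$ |
| 4 | 50 | 84 | 0.82378 | 0.30050, 0.02958, 0.00150 | $F_->0.7840$ |
| 4 | 50 | 85 | 0.81409 | 0.58695, 0.14254 | $F_+<0.7774$ |
| 4 | 5 | 88 | 0.78634 | 0.02207 | $F_->0.7834$ |

Throughout Table 2, $dT/\eta<6\times10^{-6}$. Comparison with $F_*$ gives the ranges in Table 3.

**Table 3.** Maximum secure distance for the same clock, fiber, detector and window.

| $\sigma_j$ (ps) | $v$ (ps) | 10 ps Gaussian, any chirp | Flat-top mode (30) | Any slot-limited mode | Gain |
|---|---|---|---|---|---|
| 25 | 50 | < 38.2 km | > 70 km | < 75 km | > 1.83 |
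| 4 | 50 | < 43.8 km | > 84 km | < 85 km | > 1.91 |
| 4 | 5 | < 43.8 km | > 88 km | < 88.8 km | > 2.00 |

If $L_1$ is one of the flat-top distances, the choice $S=TL/L_1$ keeps $x$ fixed, so the key is also positive at every $L<L_1$. The added range carries a useful rate. For example, the third row of Table 2 gives $Q<0.0395$ and $\mathcal K>5.1\times10^{-3}$ bits per slot at 70 km.

By Sec. 2.2, the three flat-top distances are also secure under the original formulas of Ref. [9]. They remain so under exact single-count statistics, since Eq. (10) gives $Q_1<0.1093$, $0.1098$ and $0.1085$, respectively.

### 3.4. Key rate for an arbitrary clock

The range can always be extended by slowing the clock, so we finally consider the key rate per unit time, $R$.

Let the photons have arbitrary, possibly different, modes with disjoint supports $S_k$. Let Bob use arbitrary disjoint windows $W_k$. Each family lies in an interval of duration $D$. The sets need not be intervals or be arranged periodically.

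Eq. (3) implies $|u_k(t)|^2\le|S_k|/(4\pi b)$, and convolution with the jitter preserves this bound. As in Ref. [19], the signal probability is then controlled by the product of the two measures:

$$s_k\le\eta\min\left\{1,\frac{|S_k||W_k|}{4\pi b}\right\}\le\eta\sqrt{\frac{|S_k||W_k|}{4\pi b}}.\tag{35}$$

Since $H(Q)\ge Q$ for $Q\le1/2$, Eq. (8) yields at most $\sum_ks_k/2$ key bits. The Cauchy–Schwarz inequality gives $\sum_k\sqrt{|S_k||W_k|}\le D$, and hence

$$\boxed{R\le R_*=\frac{\eta}{4\sqrt{\pi|\beta|L}}}\tag{36}$$

For an ideal detector, $\sigma_j=d=0$, this bound is tight within a factor of 1.7. Choose $v=T=\sqrt{32b}$ and the prolate envelope of Sec. 3.1. Then $p_{\rm tot}=1$ and $c=4$, for which the tabulated leading eigenvalue is $p_0\approx0.99589$ [12]. It follows that $Q<0.00206$ and

$$R/R_*=\sqrt{\pi/8}\,[1-2H(Q)]>0.59.\tag{37}$$

The $L^{-1/2}$ scaling of the symbol rate is well known for Gaussian pulses of optimized width [20]. Eq. (36) shows that no other shape or timing pattern of non-overlapping photons improves this scaling.

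## 4. Discussion and conclusions

The small negative chirp found in Ref. [9] is the time-lens phase (2), and this phase remains optimal when the envelope is free. Further improvement has to come from the envelope. At a fixed rms width, the best limiting range is given by Eq. (24) and is reached by the non-Gaussian mode (26). At a fixed slot length, it is given by Eq. (29) and is reached by the flat-top mode (30).

The near doubling in Table 3 comes from using the whole slot, which corresponds to an rms width of 28.9 ps. A Gaussian of that width would formally reach farther, but about 8% of it would lie in other slots and receive their polarizations. When it passes through the modulator described in Sec. 2.1, it obeys Eq. (29) as well.

The flat-top mode needs little phase modulation. Its phase at the slot edge is $\pi L_0/(4L)$, which is below $\pi/4$ at the distances in Table 3, and electro-optic time lenses have already been applied to single photons [21]. Sharp edges are an idealization, but $A$ and $B$ are bounded, so our strict inequalities survive sufficiently small smoothing. Loss in the shaper enters $F$ only through $dT/\eta$, and an extra 10 dB leaves Table 3 unchanged.

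The upper bounds concern the asymptotic one-way rate (8) with time-resolved direct detection. Those of Secs. 3.1–3.3 also assume that every slot is occupied. They do not limit two-way post-processing, decoy-state protocols or frequency-resolving receivers, and mode shaping does not outperform a perfect lossless compensator. When a compensator is present, the bounds on $F$ apply with $b$ equal to the magnitude of the residual dispersion and the sign of the chirp chosen accordingly. They then give the largest mismatch that the link can tolerate.

Two questions remain open: the exact constant between Eqs. (36) and (37), and the corresponding limits for weak coherent pulses.

## Data availability

This work is analytical and produced no data.

## References

[1] C. H. Bennett, G. Brassard, Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing, Bangalore (1984) 175.

[2] P. W. Shor, J. Preskill, Phys. Rev. Lett. 85 (2000) 441.

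[3] G.-W. Zhang et al., 5-GHz chip-based quantum key distribution with 1Mbps secure key rate over 150 km, arXiv:2512.24094.

[4] M. Mlejnek, N. A. Kaliteevskiy, D. A. Nolan, Modeling high quantum bit rate QKD systems over optical fiber, arXiv:1804.07722; see also arXiv:1712.05891.

[5] S. P. Neumann, D. Ribezzo, M. Bohmann, R. Ursin, Experimentally optimizing QKD rates via nonlocal dispersion compensation, arXiv:2007.00362.

[6] M. A. Pereira et al., Quantum key distribution over a metropolitan network using an integrated photonics based prototype, arXiv:2602.17227.

[7] K. Sedziak, M. Lasota, P. Kolenderski, Reducing detection noise of a photon pair in a dispersive medium by controlling its spectral entanglement, arXiv:1607.01783.

[8] M. Lasota, P. Kolenderski, Optimal photon pairs for quantum communication protocols, arXiv:1908.00989.

[9] A. Czerwinski, S. Haddadi, Optimizing QKD efficiency by addressing chromatic dispersion and time measurement uncertainty, arXiv:2410.10953.

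[10] S. Pirandola, Fundamental limits on QBER and distance in quantum key distribution, arXiv:2602.22319.

[11] M. Wiśniewski, A. Czerwinski, Spectral and temporal optimization of quantum key distribution in optical fibers with bidirectional classical traffic, arXiv:2612.29498.

[12] D. Slepian, H. O. Pollak, Bell Syst. Tech. J. 40 (1961) 43.

[13] M. G. Raymer, K. Banaszek, Time-frequency optical filtering: efficiency vs. temporal-mode discrimination in incoherent and coherent implementations, arXiv:2008.09280.

[14] W. He, S. Guha, J. H. Shapiro, B. A. Bash, Performance analysis of free-space quantum key distribution using multiple spatial modes, arXiv:2105.01858.

[15] E. Granot, Fundamental dispersion limit for spectrally bounded On-Off-Keying communication channels, arXiv:1206.4960.

[16] Y. Jaffal, A. Alvarado, Time-limited waveforms with minimum time broadening for the nonlinear Schrödinger channel, arXiv:2206.11240.

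[17] B. H. Kolner, IEEE J. Quantum Electron. 30 (1994) 1951.

[18] H. Nyquist, Trans. AIEE 47 (1928) 617.

[19] D. L. Donoho, P. B. Stark, SIAM J. Appl. Math. 49 (1989) 906.

[20] G. P. Agrawal, *Fiber-Optic Communication Systems*, Wiley, Ch. 2.

[21] M. Karpiński, M. Jachura, L. J. Wright, B. J. Smith, Nat. Photon. 11 (2017) 53.
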